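\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}

\begin{document}
\title{A criterion for irreducibility of Koopman representations of weakly branch groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction.}
An action of a group $G$ with a quasi-invariant measure $\nu$ gives rise to the Koopman representation $\kappa_\nu$ of $G$ in $L^2(\nu)$. Ergodicity of $\nu$ is necessary for irreducibility of $\kappa_\nu$, but usually far from sufficient. In this paper we determine, for every countable weakly branch group acting on a rooted tree $T$, which quasi-invariant measures on the boundary $\partial T$ have irreducible Koopman representations.

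Bartholdi and Grigorchuk \cite{BG} proved that the quasi-regular representations $\rho_x$, $x\in\partial T$, of a weakly branch group are irreducible. These correspond to atomic measures. Dudko and Grigorchuk \cite{DG} considered Bernoulli measures on the boundary of a $d$-regular tree. Let $\mathcal P$ be the set of probability vectors $p=(p_1,\ldots,p_d)$ with positive entries, $\mathcal P^{*}$ the subset of vectors with pairwise distinct entries, and $u=(\frac1d,\ldots,\frac1d)$. Write $\mu_p$ for the Bernoulli measure defined by $p$ and $\kappa_p$ for its Koopman representation. Theorem 3 of \cite{DG} states that for a subexponentially bounded weakly branch group the representations $\kappa_p$, $p\in\mathcal P^{*}$, are irreducible, pairwise inequivalent and inequivalent to all $\rho_x$ (see also \cite{D}). An extension to all $p\neq u$ is suggested there.

Later Danilenko and Dudko \cite{DD} discovered that $\mu_p$ need not be ergodic for such a group, contrary to Proposition 3 of \cite{DG}. Thus ergodicity has to be added to the hypotheses of the irreducibility statement. They also constructed an uncountable family of product measures with irreducible Koopman representations for every branch group satisfying a finitarity condition.

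Throughout the paper $G$ is countable and measures are Borel probability measures. Two representations are called disjoint if there is no nonzero operator intertwining them. Let $\rist_n(G)$ be the rigid stabilizer of the $n$th level. We call a quasi-invariant measure \emph{rigidly singular} if for every $n$ it is singular to all $\rist_n(G)$-invariant measures. The main result is the following criterion.
\begin{Th}\label{ThMain} Let $G$ be a weakly branch group acting on a spherically homogeneous rooted tree $T$ and let $\nu$ be any $G$-quasi-invariant measure on $\partial T$. The following conditions are equivalent:
\begin{itemize}
\item[$1)$] $\kappa_\nu$ is irreducible;
\item[$2)$] $\kappa_\nu$ is a factor representation;
\item[$3)$] $\nu$ is ergodic and no nontrivial normal subgroup of $G$ preserves a probability measure equivalent to $\nu$;
\item[$4)$] $\nu$ is ergodic and rigidly singular.
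\end{itemize}
Suppose they hold and $\nu'$ is another quasi-invariant measure. Then $\kappa_\nu$ and $\kappa_{\nu'}$ are disjoint if $\nu\perp\nu'$, and are unitarily equivalent if and only if $\nu\sim\nu'$.
\end{Th}
For the familiar groups the only ergodic measure class excluded by the criterion is that of the uniform measure $\mu$. Let us say that $G$ has \emph{large rigid stabilizers} if for every $n$ the number of orbits of $\rist_n(G)$ on the $k$th level is bounded as $k\to\infty$.
\begin{Th}\label{ThLarge} A weakly branch group $G$ has large rigid stabilizers if and only if $\kappa_\nu$ is irreducible for every ergodic quasi-invariant measure $\nu\not\sim\mu$. This is so in each of the following cases:
\begin{itemize}
\item[$a)$] $G$ is a branch group;
\item[$b)$] $G$ is finitely generated and bounded;
\item[$c)$] $G$ is finitely generated, subexponentially bounded and weakly regular branch.
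\end{itemize}
\end{Th}
\noindent The boundedness conditions refer to the number $k_n(g)$ of nontrivial restrictions of an element $g$ at the $n$th level (see Subsection \ref{SubsecBranch}).

For Bernoulli measures and arbitrary weakly branch groups the answer is arithmetic. Denote by $m(p)$ the greatest common divisor of the multiplicities with which the distinct values occur among $p_1,\ldots,p_d$. Then $m(p)=1$ for $p\in\mathcal P^{*}$, and for every $p\neq u$ if $d$ is prime.
\begin{Th}\label{ThBern} Let $G$ be a weakly branch group acting on a $d$-regular rooted tree and let $p\in\mathcal P$ be such that $\mu_p$ is quasi-invariant.
\begin{itemize}
\item[$1)$] Suppose that $m(p)=1$, or that $p\neq u$ and $G$ has large rigid stabilizers. Then the commutant of $\kappa_p$ consists of the operators of multiplication by bounded $G$-invariant functions. In particular, $\kappa_p$ is irreducible if and only if $\mu_p$ is ergodic.
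\item[$2)$] $\kappa_p$ is disjoint from $\rho_x$ for every $x\in\partial T$.
\item[$3)$] Let $q\neq p$ and let $\mu_q$ be quasi-invariant. If $m(p)$ and $m(q)$ are coprime, or if $G$ has large rigid stabilizers, then $\kappa_p$ and $\kappa_q$ are disjoint.
\end{itemize}
\end{Th}
\noindent Subexponential boundedness is no longer needed here. Next we show that ergodicity is automatic for finitely generated groups for which $k_n(g)$ grows slowly.
\begin{Th}\label{ThFG} Let $G$ be a finitely generated weakly branch group acting on a $d$-regular rooted tree such that $k_n(g)=O(n^\epsilon)$ for all $g\in G$ and all $\epsilon>0$. Then the representations $\kappa_p$ with $m(p)=1$ are irreducible and pairwise disjoint. If in addition $G$ is bounded, branch or weakly regular branch, the same holds for the whole family $\kappa_p$, $p\in\mathcal P\setminus\{u\}$.
\end{Th}
\noindent Thus the extension suggested in \cite{DG} is true, with no ergodicity assumption, for all finitely generated bounded weakly branch groups. In general it is false for every composite $d$, even if ergodicity is assumed. Indeed, the arithmetic conditions and the growth conditions above are sharp.
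\begin{Th}\label{ThSharp} $1)$ Let $p\neq u$, $m(p)>1$, and let $\varphi:\mathbb N\to[1,\infty)$ tend to infinity. There is a two-generated weakly branch group with $k_n(g)=O(\varphi(n))$ for all $g$, such that $\mu_p$ is quasi-invariant and ergodic, but $\kappa_p$ is reducible.\\
$2)$ For every $\epsilon>0$ there are a finitely generated branch group acting on the binary tree with $k_n(g)=O(n^\epsilon)$ for all $g$, and a vector $p\in\mathcal P^{*}$, such that $\mu_p$ is not ergodic.\\
$3)$ If $p,q\in\mathcal P\setminus\{u\}$ and $m(p),m(q)$ are not coprime, then there is a weakly branch group of finitary automorphisms for which $\kappa_p$ and $\kappa_q$ are unitarily equivalent.
\end{Th}
Finally, non-atomic measures satisfying the criterion always exist. Two sequences are called cofinal if they differ in finitely many places.
\begin{Th}\label{ThExist} Every weakly branch group has a family of non-atomic quasi-invariant measures $\nu_\omega$, $\omega\in\{0,1\}^{\mathbb N}$, on $\partial T$ such that the representations $\kappa_{\nu_\omega}$ are irreducible and pairwise weakly equivalent, and $\kappa_{\nu_\omega}$ is unitarily equivalent to $\kappa_{\nu_{\omega'}}$ if and only if $\omega$ and $\omega'$ are cofinal.
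\end{Th}
\noindent The main result of \cite{DD} provides such a family, consisting of product measures, for branch groups in which each $k_n(g)$ is asymptotically negligible compared with the size of the $n$th level. In our generality one cannot ask for product measures. If a weakly branch group contains the automorphism of the binary tree changing every letter, then all its quasi-invariant product measures are equivalent to $\mu$ by Kakutani's theorem \cite{Kak}.

The idea of recovering multiplication operators from the fixed vectors of rigid stabilizers is taken from \cite{DG}. There and in \cite{D} the fixed vectors are found by constructing group elements with small matrix coefficients. We instead turn a fixed vector into an invariant measure of the normal subgroup $\rist_n(G)$, and study such measures through the orbits of this subgroup on the levels of the tree.

\section{Preliminaries.}
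In this section we fix the notation and collect the standard facts used below.

\subsection{Weakly branch groups.}\label{SubsecBranch}
We refer to \cite{BGS} and \cite{Grig11} for background. The $n$th level $V_n$ of a spherically homogeneous rooted tree $T$ is identified with the set of words $x_1\ldots x_n$, where $x_j$ runs over a finite alphabet depending on $j$ and having at least two letters. The tree is $d$-regular if all the alphabets are equal to one alphabet of size $d$. The boundary $X=\partial T$ is the Cantor set of infinite words, and $X_v$ is the cylinder of words beginning with $v$. The uniform measure is given by $\mu(X_v)=1/|V_n|$ for $v\in V_n$. If $G<\aut(T)$ is transitive on every level, then its action on $X$ is minimal and $\mu$ is its unique invariant measure. In particular, $\mu$ is ergodic.

\begin{Def} Let $G<\aut(T)$ be level transitive. Denote by $\rist_v(G)$ the subgroup of elements acting trivially outside $X_v$ and put
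$$R_n=\rist_n(G)=\prod_{v\in V_n}\rist_v(G).$$
The group $G$ is \emph{weakly branch} if all $\rist_v(G)$ are nontrivial, and \emph{branch} if all $R_n$ have finite index in $G$.
\end{Def}
\noindent The subgroups $R_n$ are normal in $G$ and $R_{n+1}\subset R_n$. For a regular tree let $v*h$ be the automorphism which sends $vx$ to $vh(x)$ and is trivial outside $X_v$. A level transitive group is \emph{weakly regular branch} if it has a nontrivial subgroup $K$ such that $v*h\in K$ for all $h\in K$ and all vertices $v$.

The restriction $g_v$ of $g\in\aut(T)$ at a vertex $v$ is defined by $g(vx)=g(v)g_v(x)$. Set $k_n(g)=|\{v\in V_n:g_v\neq\id\}|$. Then
\begin{equation}\label{EqSubadd}k_n(gh)\leqslant k_n(g)+k_n(h),\qquad k_n(g^{-1})=k_n(g).\end{equation}
\begin{Def} An automorphism $g$ is \emph{finitary} if $k_n(g)=0$ for some $n$, \emph{bounded} if $\sup_nk_n(g)<\infty$, and \emph{subexponentially bounded} if $k_n(g)=o(c^n)$ for every $c>1$. A group has one of these properties if all its elements do.
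\end{Def}
\noindent When $G$ is finitely generated we fix a finite symmetric generating set $S$. A vertex $v$ is called \emph{active} if $s_v\neq\id$ for some $s\in S$. The number of active vertices in $V_n$ is denoted by $C_n$, so that $C_n\leqslant\sum_{s\in S}k_n(s)$.

\subsection{Koopman and quasi-regular representations.}
For a $G$-quasi-invariant measure $\nu$ on $X$ the Koopman representation acts in $L^2(X,\nu)$ by
$$(\kappa_\nu(g)f)(x)=\sqrt{\frac{\dd g_*\nu}{\dd\nu}(x)}\,f(g^{-1}x).$$
Equivalent measures give unitarily equivalent representations. Two ergodic quasi-invariant measures are either equivalent or mutually singular. Bernoulli measures are pairwise singular, and they are quasi-invariant under subexponentially bounded automorphisms (\cite{DG}, Proposition 2).

Fix positive numbers $c_g$, $g\in G$, with sum $1$. The \emph{saturation} of a measure $\lambda$ is
$$\widehat\lambda=\sum_{g\in G}c_g\,g_*\lambda.$$
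It is quasi-invariant and agrees with $\lambda$ on $G$-invariant sets. If $\lambda$ is invariant under a normal subgroup of $G$, then so is $\widehat\lambda$. The quasi-regular representation $\rho_x$ in $l^2(Gx)$ is unitarily equivalent to the Koopman representation of the saturation of the Dirac measure at $x$.

The next fact is well known.
\begin{Lm}\label{LmFixed} Let $\nu$ be quasi-invariant and $H<G$. The following are equivalent:
\begin{itemize}
\item[$a)$] $\kappa_\nu(H)$ has a nonzero fixed vector;
\item[$b)$] there is an $H$-invariant measure $\lambda\ll\nu$;
\item[$c)$] there is an $H$-invariant measure which is not singular to $\nu$.
\end{itemize}
\end{Lm}
\begin{proof} If $f$ is a fixed unit vector, then $|f|^2\nu$ is $H$-invariant. If $\lambda\ll\nu$ is $H$-invariant, then $\sqrt{\dd\lambda/\dd\nu}$ is a fixed vector. Thus $a)\Leftrightarrow b)$, and clearly $b)\Rightarrow c)$. Since $\nu$ is quasi-invariant and the Lebesgue decomposition is unique, the absolutely continuous part of an $H$-invariant measure is $H$-invariant. Normalizing it we get $c)\Rightarrow b)$.
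\end{proof}

\section{Orbits of rigid stabilizers.}
In this section we prove the combinatorial statements behind Theorems \ref{ThLarge} and \ref{ThBern}.
\begin{Lm}\label{LmOrbits} Let $G$ be weakly branch and fix $n$.
\begin{itemize}
\item[$1)$] All $R_n$-orbits in $V_k$ have the same cardinality $o_k$.
\item[$2)$] The $R_n$-orbits divide the children of each vertex of $V_k$ into classes of the same size $r_k=o_{k+1}/o_k$.
\item[$3)$] One has $r_k>1$ for infinitely many $k$, and so $o_k\to\infty$.
\end{itemize}
\end{Lm}
\begin{proof} Since $R_n$ is normal, $G$ permutes its orbits in $V_k$ transitively, which gives $1)$. The map sending a vertex to its parent is equivariant. It takes an orbit in $V_{k+1}$ onto an orbit in $V_k$ with fibers of equal size, which gives $2)$. Let $l\geqslant n$. A nontrivial element of $R_l\subset R_n$ fixes $V_l$ pointwise, so for some $k\geqslant l$ it fixes a vertex of $V_k$ and moves one of its children. Then $r_k>1$.
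\end{proof}
\noindent In particular, every $R_n$-invariant measure $\lambda$ satisfies
\begin{equation}\label{EqBound}\lambda(X_w)\leqslant 1/o_k\quad\text{for all}\;\;w\in V_k,\end{equation}
and has no atoms. Hence purely atomic quasi-invariant measures are rigidly singular.

\begin{Lm}\label{LmCut} Let $G$ be finitely generated and level transitive, and let $N$ be a normal subgroup. Suppose that for some $l$ an $N$-orbit in $X$ contains more than $C_l$ points which differ from each other only in the first $l$ letters. Then $N$ has at most $|V_l|$ orbits on every level.
\end{Lm}
\begin{proof} Let $O$ be this orbit and $x^0,\ldots,x^{C_l}\in O$ distinct points as in the statement. Let $F$ be the set of all points of $X$ which agree with them after the $l$th letter. Exactly one point of $F$ passes through each vertex of $V_l$.

Assume that $N$ has more than $|V_l|=|F|$ orbits in some $V_k$. Then one of them contains no initial segment of a point of $F$. By level transitivity there is $g\in G$ with $gO\cap F=\varnothing$. Choose such an element $g=s_t\cdots s_1$, $s_j\in S$, with $t$ minimal, and put $g^{[j]}=s_j\cdots s_1$ for $0\leqslant j\leqslant t$. The sets $g^{[j]}O$ are $N$-orbits. They are distinct by minimality of $t$, and hence disjoint. So the points $g^{[j]}x^i$ are pairwise distinct.

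For every $i$ we have $x^i\in F$ and $gx^i\notin F$. Therefore there is $j<t$ such that $g^{[j]}x^i\in F$ and $s_{j+1}g^{[j]}x^i\notin F$. The vertex of $V_l$ through which $g^{[j]}x^i$ passes is then active. We obtain $C_l+1$ distinct active vertices in $V_l$, a contradiction.
\end{proof}

\begin{Prop}\label{PropLarge} In each of the cases $a)$, $b)$, $c)$ of Theorem \ref{ThLarge} the group $G$ has large rigid stabilizers.
\end{Prop}
\begin{proof} In case $a)$ the number of $R_n$-orbits on a level is at most the index of $R_n$. In the other two cases we check the hypothesis of Lemma \ref{LmCut} for $N=R_n$.

$b)$ Let $C=\sup_lC_l$. By Lemma \ref{LmOrbits} there are a vertex $w$ and elements $h_0,\ldots,h_C\in R_n$ such that the vertices $h_iw$ are distinct. The $h_i$ are bounded, so for large $l$ there is a descendant $v\in V_l$ of $w$ at which all of them have trivial restrictions. For any $x\in X_v$ the points $h_ix$ are as required.

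$c)$ Take $h\neq\id$ in the subgroup $K$ and a vertex $w$ moved by $h$. Since $h$ is subexponentially bounded, after replacing $w$ by a descendant we have $h_w=\id$. Put $w'=hw\neq w$. For every word $v'$ of length at least $n$ the element $v'*h$ lies in $R_n$ and sends $v'wy$ to $v'w'y$ for all $y\in X$. Hence, for fixed $v\in V_n$ and $x\in X$, the $2^j$ points
$$vw_1\ldots w_jx,\qquad w_i\in\{w,w'\},$$
lie in one $R_n$-orbit. They differ only in the first $l=n+j|w|$ letters, and $2^j>C_l$ for large $j$.
\end{proof}

\section{Irreducibility and disjointness of Koopman representations.}
In this section $G$ is a weakly branch group. We prove Theorems \ref{ThMain}, \ref{ThLarge} and \ref{ThExist}. The key statement does not require ergodicity and imposes a condition on only one of the two measures.
\begin{Prop}\label{PropInter} Let $\nu,\nu'$ be quasi-invariant measures and let $\nu$ be rigidly singular. Then every bounded operator $A:L^2(X,\nu)\to L^2(X,\nu')$ intertwining $\kappa_\nu$ with $\kappa_{\nu'}$ commutes with multiplication by bounded Borel functions. Consequently:
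\begin{itemize}
\item[$1)$] the commutant of $\kappa_\nu$ consists of the operators of multiplication by bounded $G$-invariant functions;
\item[$2)$] if $\nu\perp\nu'$, then $\kappa_\nu$ and $\kappa_{\nu'}$ are disjoint;
\item[$3)$] if $\kappa_\nu$ and $\kappa_{\nu'}$ are unitarily equivalent, then $\nu\sim\nu'$.
\end{itemize}
\end{Prop}
\begin{proof} Write $\xi_B$ for the characteristic function of a set $B$. Let $v\in V_n$ and let $f\in L^2(X,\nu)$ be fixed by $\rist_v(G)$. Then $\xi_{X_v}f$ is fixed by $\rist_v(G)$ as well. It is also fixed by $\rist_w(G)$ for all other $w\in V_n$, since these groups act trivially on $X_v$. So it is fixed by $R_n$, and equals zero by Lemma \ref{LmFixed}. Thus every $\rist_v(G)$-fixed vector of $L^2(X,\nu)$ vanishes on $X_v$.

If $f'\in L^2(X,\nu')$ vanishes on $X_v$, then $f'$ is fixed by $\rist_v(G)$. Hence so is $A^*f'$, and therefore $A^*f'$ vanishes on $X_v$. Passing to orthogonal complements we get
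$$A\big(L^2(X_v,\nu)\big)\subset L^2(X_v,\nu')\quad\text{for every vertex}\;\;v.$$
As the cylinders of one level partition $X$, the operator $A$ commutes with multiplication by each $\xi_{X_v}$. By the monotone class theorem it commutes with multiplication by all bounded Borel functions.

For $\nu'=\nu$ this means that $A$ is itself multiplication by a bounded function, because $L^\infty(X,\nu)$ is a maximal abelian algebra. Such an operator commutes with $\kappa_\nu(G)$ exactly when the function is invariant. This gives $1)$. If $\nu(B)=1$ and $\nu'(B)=0$, then $A=A\xi_B=\xi_BA=0$, which gives $2)$. If $A$ is unitary, then $A\xi_BA^*=\xi_B$ shows that $\nu$ and $\nu'$ have the same null sets.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ThMain}}] The implication $4)\Rightarrow1)$ and the last assertion follow from Proposition \ref{PropInter}, and $1)\Rightarrow2)$ is obvious.

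$2)\Rightarrow3)$. Let $N$ be a nontrivial normal subgroup and $P$ the orthogonal projection onto the space of $N$-fixed vectors. This space is invariant under $\kappa_\nu(G)$ and under its commutant. So $P$ lies in the center of the von Neumann algebra generated by $\kappa_\nu(G)$, and is equal to $0$ or $\id$. By minimality all cylinders have positive measure, and $N$ moves some cylinder off itself. Therefore $P=0$. By Lemma \ref{LmFixed} the measure $\nu$ is singular to all $N$-invariant measures. Taking $N=R_n$ we see that $\nu$ is rigidly singular. By Proposition \ref{PropInter} the commutant of $\kappa_\nu$ is the algebra of bounded invariant functions. Being an abelian factor, it consists of scalars. Thus $\nu$ is ergodic.

$3)\Rightarrow4)$. If $\nu$ is not rigidly singular, then by Lemma \ref{LmFixed} for some $n$ there is an $R_n$-invariant measure $\lambda\ll\nu$. Its saturation is $R_n$-invariant, $G$-quasi-invariant and absolutely continuous with respect to $\nu$. By ergodicity $\widehat\lambda\sim\nu$, which contradicts $3)$.
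\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ThLarge}}] If $R_n$ has at most $c$ orbits on each level, then $o_k\geqslant|V_k|/c$. By \eqref{EqBound} every $R_n$-invariant measure $\lambda$ then satisfies $\lambda\leqslant c\mu$. So for a group with large rigid stabilizers and a quasi-invariant measure $\nu$ we have
\begin{equation}\label{EqLarge}\nu\;\;\text{is rigidly singular}\iff\nu\perp\mu.\end{equation}
An ergodic measure $\nu\not\sim\mu$ is singular to $\mu$, and so $\kappa_\nu$ is irreducible by Theorem \ref{ThMain}.

Conversely, suppose that for some $n$ the number $|V_k|/o_k$ of $R_n$-orbits is unbounded. The compact convex set of $R_n$-invariant measures contains $\mu$, so it has an extreme point $\lambda$. Being $R_n$-ergodic, $\lambda$ is concentrated for each $k$ on the union of the cylinders over a single orbit in $V_k$. This union has $\mu$-measure $o_k/|V_k|$, hence $\lambda\perp\mu$. The saturation $\widehat\lambda$ is $G$-ergodic, singular to $\mu$ and $R_n$-invariant. By Theorem \ref{ThMain} its Koopman representation is reducible.

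The remaining assertion is Proposition \ref{PropLarge}.
\end{proof}

For Theorem \ref{ThExist} we need the following known results.
\begin{itemize}
\item[(A)] (\cite{HKL}) Let $E$ be a Borel equivalence relation on a Polish space $\Omega$. Either the classes of $E$ are the fibers of a Borel function $\Omega\to\mathbb R$, or there is a Borel injection $\phi:\{0,1\}^{\mathbb N}\to\Omega$ such that $\phi(s)$ and $\phi(t)$ are $E$-equivalent exactly when $s$ and $t$ are cofinal.
\item[(B)] (\cite{DJK}) A countable Borel equivalence relation is hyperfinite if its restriction to some Borel set meeting every class is hyperfinite.
\item[(C)] (\cite{DG2}, Theorem 1) If $\nu$ is ergodic and quasi-invariant and the orbit relation is hyperfinite on a set of full measure, then $\kappa_\nu$ is weakly equivalent to $\rho_x$ for $\nu$-almost every $x$.
\end{itemize}

\begin{proof}[{\bf Proof of Theorem \ref{ThExist}}] Fix a dense sequence $x^1,x^2,\ldots$ in $X$ and let $n\geqslant1$. By \eqref{EqBound} the point $x^i$ lies in a cylinder having measure at most $2^{-i}/n$ for all $R_n$-invariant measures at once. Let $O_n$ be the union of these cylinders. It is open and dense. Since the groups $R_n$ decrease, $\bigcap_nO_n$ is a null set for every measure invariant under some $R_n$. Let $\Omega$ be obtained from $\bigcap_{n}\bigcap_{g\in G}gO_n$ by removing the topological boundaries of the fixed point sets of all elements of $G$. Then $\Omega$ is an invariant dense $G_\delta$ set, and every quasi-invariant measure concentrated on $\Omega$ is rigidly singular.

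By minimality and the topological zero-one law an invariant Borel function on $\Omega$ is constant on a comeager set, whereas the orbits are countable. So (A), applied to the orbit relation on $\Omega$, gives an injection $\phi$. Define
$$\theta_\omega=\prod_{j\in\mathbb N}\Big(\frac{1+\omega_j}{3},\frac{2-\omega_j}{3}\Big),\qquad\nu_\omega=\widehat{\phi_*\theta_\omega}.$$
The measure $\nu_\omega$ is non-atomic and concentrated on $\Omega$. It is ergodic by Kolmogorov's zero-one law, since $\phi^{-1}$ takes invariant sets to tail sets. By Theorem \ref{ThMain} the representation $\kappa_{\nu_\omega}$ is irreducible.

If $\omega$ and $\omega'$ are cofinal, then $\nu_\omega\sim\nu_{\omega'}$. Otherwise $\theta_\omega\perp\theta_{\omega'}$ by the law of large numbers. Both measures are quasi-invariant under changes of finitely many coordinates, so there is a tail set $B$ with $\theta_\omega(B)=1$ and $\theta_{\omega'}(B)=0$. The set $G\phi(B)$ separates $\nu_\omega$ from $\nu_{\omega'}$, and the representations are disjoint.

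By (B) the orbit relation on $G\phi(\{0,1\}^{\mathbb N})$ is hyperfinite. By (C) each $\kappa_{\nu_\omega}$ is weakly equivalent to $\rho_x$ for some $x\in\Omega$. It remains to compare $\rho_x$ and $\rho_y$ for $x,y\in\Omega$. Choose $y^i\in Gy$ converging to $x$. By the definition of $\Omega$, for every $g\in G$ and all large $i$ one has $gy^i=y^i$ if and only if $gx=x$. Thus
$$(\rho_y(g)\delta_{y^i},\delta_{y^i})\to(\rho_x(g)\delta_x,\delta_x).$$
As $\delta_x$ is cyclic, $\rho_x$ is weakly contained in $\rho_y$. By symmetry they are weakly equivalent.
\end{proof}

\section{Bernoulli measures.}
In this section $T$ is $d$-regular. We prove Theorems \ref{ThBern} and \ref{ThFG}.
\begin{Lm}\label{LmDiv} Let $G$ be weakly branch and suppose that there is an $R_n$-invariant measure $\lambda\ll\mu_p$. Then the numbers $r_k$ from Lemma \ref{LmOrbits} divide $m(p)$ for all sufficiently large $k$.
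\end{Lm}
\begin{proof} Since $r_k$ divides $d=m(u)$, we may assume that $p\neq u$. Let $\delta$ be the least nonzero number among $|p_i-p_j|$. Let $f_k$ be the function equal to $\lambda(X_w)/\mu_p(X_w)$ on $X_w$ for $w\in V_k$. By the martingale convergence theorem $f_k\to\dd\lambda/\dd\mu_p$ in $L^1(X,\mu_p)$. Therefore
\begin{equation}\label{EqMart}\|f_{k+1}-f_k\|_1=\sum_{w\in V_k}\sum_{i=1}^d|\lambda(X_{wi})-p_i\lambda(X_w)|\to0.\end{equation}
Suppose that $r_k$ does not divide $m(p)$ and let $w\in V_k$. The $R_n$-orbits of the children of $w$ define a partition of the alphabet into classes of size $r_k$. If $p$ were constant on every class, all multiplicities of its values would be divisible by $r_k$. Hence there are letters $i,j$ in one class with $p_i\neq p_j$. By invariance $\lambda(X_{wi})=\lambda(X_{wj})$, so
$$|\lambda(X_{wi})-p_i\lambda(X_w)|+|\lambda(X_{wj})-p_j\lambda(X_w)|\geqslant\delta\lambda(X_w).$$
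Summing over $w$ we get $\|f_{k+1}-f_k\|_1\geqslant\delta$. By \eqref{EqMart} this happens for finitely many $k$ only.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ThBern}}] $1)$ If $m(p)=1$, then $\mu_p$ is rigidly singular by Lemmas \ref{LmFixed} and \ref{LmDiv}, because $r_k>1$ infinitely often. In the second case it is rigidly singular by \eqref{EqLarge}. Now apply Proposition \ref{PropInter}.

$2)$ The representation $\rho_x$ corresponds to a purely atomic measure. This measure is rigidly singular and singular to $\mu_p$, so Proposition \ref{PropInter} applies.

$3)$ Since $\mu_p\perp\mu_q$, it suffices to show that one of the two measures is rigidly singular. If $G$ has large rigid stabilizers, this follows from \eqref{EqLarge}, as one of $p,q$ differs from $u$. In general, if neither measure is rigidly singular, then the hypothesis of Lemma \ref{LmDiv} holds for both $p$ and $q$ with the same $n$, since the groups $R_n$ decrease. Then some $r_k>1$ divides both $m(p)$ and $m(q)$.
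\end{proof}

The following statement is a valid substitute for Proposition 3 of \cite{DG}. Its proof is a version of Doeblin's argument for Markov chains.
\begin{Prop}\label{PropErg} Let $G$ be a finitely generated level transitive group such that $k_n(g)=O(n^\epsilon)$ for all $g\in G$ and all $\epsilon>0$. Then $\mu_p$ is ergodic for every $p\in\mathcal P$.
\end{Prop}
\begin{proof} Let $B\subset X$ be an invariant Borel set. Put
$$f(v)=\frac{\mu_p(B\cap X_v)}{\mu_p(X_v)},\qquad\Delta_n=\max_{v,w\in V_n}\big(f(v)-f(w)\big)\leqslant1.$$
If $g\in G$ and $g_v=\id$, then $f(gv)=f(v)$. For every $L$ we have
\begin{equation}\label{EqAver}f(v)=\sum_{a\in V_L}\mu_p(X_a)f(va),\end{equation}
so the sequence $\Delta_n$ is nondecreasing. Let $p_*=\min_ip_i$. We claim that
\begin{equation}\label{EqContr}\Delta_n\leqslant(1-p_*^L)\Delta_{n+L}\quad\text{whenever}\;\;d^L>C_{n+L}.\end{equation}
Given $v,w\in V_n$, choose a shortest product $g=s_t\cdots s_1$ of generators with $gv=w$ and put $g^{[j]}=s_j\cdots s_1$. The vertices $g^{[j]}v$, $0\leqslant j\leqslant t$, are distinct. Hence the $d^L$ sets
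$$\{g^{[j]}(va):0\leqslant j\leqslant t\}\subset V_{n+L},\qquad a\in V_L,$$
are pairwise disjoint, and one of them contains no active vertex. For the corresponding $a$ we have $g_{va}=\id$ and $g(va)=wb$ with $b\in V_L$. So $f(va)=f(wb)$. This common value enters the averages \eqref{EqAver} for $f(v)$ and $f(w)$ with weights at least $p_*^L$. Subtracting $p_*^Lf(va)$ from both averages we obtain \eqref{EqContr}.

Fix $\epsilon>0$ such that $\alpha=\epsilon\log_d(1/p_*)<1$. For large $M$ put $L=\lceil\epsilon\log_dM\rceil$. Since $C_l=O(l^{\epsilon/2})$, we have $d^L\geqslant M^\epsilon>C_l$ for all $l\leqslant2M$. Also $p_*^L\geqslant p_*M^{-\alpha}$. Applying \eqref{EqContr} $\lfloor M/L\rfloor$ times we get
$$\Delta_M\leqslant(1-p_*M^{-\alpha})^{\lfloor M/L\rfloor}\to0\quad\text{as}\;\;M\to\infty.$$
By monotonicity all $\Delta_n$ vanish, that is $f(v)=\mu_p(B)$ for all $v$. Hence the characteristic function of $B$ is constant almost everywhere.
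\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ThFG}}] The group is subexponentially bounded, so all $\mu_p$ are quasi-invariant. They are ergodic by Proposition \ref{PropErg}. It remains to apply Theorem \ref{ThBern} and Proposition \ref{PropLarge}.
\end{proof}

\section{Sharpness of the conditions.}
In this section we construct the three examples of Theorem \ref{ThSharp}. The first uses a commutator trick in the spirit of the embedding theorem of B.~H.~Neumann and H.~Neumann \cite{NN}. The third uses a level transitive group acting dissipatively with respect to Bernoulli measures, a phenomenon found in \cite{DD}, Example 4.4. We write $\mathbb Z_m=\mathbb Z/m\mathbb Z$.

\begin{proof}[{\bf Proof of Theorem \ref{ThSharp}, part 1)}] Put $m=m(p)$ and $e=d/m$. Then $m,e\geqslant2$ and $d\geqslant4$. Choose a set $J=\{j_1<j_2<\ldots\}$ with $j_1\geqslant2$ and $j_{i+1}\geqslant j_i+2$, so sparse that
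$$m^{|J\cap[1,n]|}\leqslant\min\{\varphi(n),n\}\quad\text{for all}\;\;n\geqslant1.$$
Put $e_j=e$ for $j\in J$ and $e_j=d$ otherwise. We encode the letter at a position $j\notin J$ by a digit $y_j\in\{0,\ldots,d-1\}$. The letter at the position $j_i$ is encoded by a pair $(y_{j_i},z_i)\in\{0,\ldots,e-1\}\times\mathbb Z_m$ in such a way that its probability depends only on $y_{j_i}$. This is possible by the definition of $m(p)$. Then
$$X=Y\times Z,\qquad Y=\prod_{j\in\mathbb N}\{0,\ldots,e_j-1\},\qquad Z=\mathbb Z_m^{\mathbb N},$$
and $\mu_p=\eta\times\zeta$, where $\eta$ is a product measure and $\zeta$ is the uniform measure. We regard $Y$ as the compact group of formal sums $\sum_jy_je_1\cdots e_{j-1}$, added with carrying. It contains $\mathbb Z$ as a dense subgroup.

Consider the pairwise disjoint sets
$$U_i=\{y\in Y:y_1=\ldots=y_{j_i-2}=0,\;y_{j_i-1}=1\}.$$
Let $Z_i=\{z\in Z:z_1=\ldots=z_{i-1}=0\}$. Let $\beta_i:Z\to Z$ add $1$ to $z_i$ on $Z_i$ and be trivial outside $Z_i$. Notice that $U_i\times Z_i=X_{w_i}$ for a vertex $w_i$ of level $j_i-1$. Define
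$$a(y,z)=(y+1,z),\qquad b(y,z)=\begin{cases}(y,\beta_iz),&\text{if}\;\;y\in U_i,\\(y,z),&\text{if}\;\;y\notin\bigcup_iU_i.\end{cases}$$
These are automorphisms of $T$. Set $G=\langle a,b\rangle$. The restriction of $a$ at a vertex is nontrivial exactly when all $y$-digits of the vertex are maximal, so $k_n(a)=m^{|J\cap[1,n]|}$. The restriction of $b$ can be nontrivial only at the vertices $w_i$ and at the vertices all of whose digits are zero, so $k_n(b)\leqslant2$. By \eqref{EqSubadd} we have $k_n(g)=O(\min\{\varphi(n),n\})$ for $g\in G$. In particular, $\mu_p$ is quasi-invariant.

For any $y$ and $i$ there is $t\in\mathbb Z$ with $y+t\in U_i$, and then $a^{-t}ba^t(y,z)=(y,\beta_iz)$. The group generated by $\beta_1,\ldots,\beta_i$ is transitive on the words $z_1\ldots z_i$ and does not change the later digits. Cofinal elements of $Y$ differ by an integer. Consequently any two cofinal points of $X$ lie in the same $G$-orbit. So $G$ is level transitive, and $\mu_p$ is ergodic by the zero-one law.

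Let us show that $G$ is weakly branch. Fix $i$ and put $t=e_1\cdots e_{j_i-2}$ and $b'=a^tba^{-t}$. The element $b'$ preserves $y$, acts by $\beta_l$ over $U_l+t$ for each $l$, and is trivial elsewhere. Adding $t$ means adding $1$ to the digit $y_{j_i-1}$, which has $d\geqslant4$ possible values. Hence
$$U_l+t=U_l\;\;(l<i),\qquad(U_i+t)\cap\bigcup_lU_l=\varnothing,\qquad U_l+t\subset U_i\;\;(l>i).$$
Over a point $y\notin U_i$ the transformations of $Z$ induced by $b$ and $b'$ therefore commute: either they coincide or one of them is trivial. Over $y\in U_i$ both are trivial outside $Z_i$. So $[b,b']\in\rist_{w_i}(G)$. Over $U_{i+1}+t$ this commutator acts by $[\beta_i,\beta_{i+1}]\neq\id$. Since the levels of the $w_i$ are unbounded and $G$ is level transitive, all rigid stabilizers are nontrivial.

Finally, $a$ acts on the factor $Y$ only, while $b$ preserves both $\mu_p$ and the coordinate $y$. Thus the functions depending only on $y$ form a proper nonzero invariant subspace for $\kappa_p$.
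\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ThSharp}, part 2)}] Let the alphabet be $\mathbb Z_2$ and let $\mathcal G$ be the first Grigorchuk group. It is finitely generated, branch and bounded, and its orbits on $X$ are the cofinality classes (see \cite{BGS} and \cite{DD}, Example 3.4). Our group will be a conjugate of $\mathcal G$.

We may assume that $\epsilon<1$. Put $l_0=0$ and $l_n=\lfloor\epsilon\log_2n\rfloor$ for $n\geqslant1$. The sequence $n-l_n$ is nondecreasing and tends to infinity. Call $y_{n-l_n+1}\ldots y_n$ the $n$th window of $y\in X$. Set $\sigma_n(y)=1$ if more than half of the letters of this window are equal to $1$, and $\sigma_n(y)=0$ otherwise. Define $\psi\in\aut(T)$ by
$$\psi(y)_{n+1}=y_{n+1}+\sigma_n(y),\qquad n\geqslant0,$$
and let $G=\psi\mathcal G\psi^{-1}$. For $v\in V_n$ the restriction $\psi_v$ depends only on the last $l_n$ letters of $v$. If $g\in\mathcal G$ has trivial restriction at the ancestor of $v$ of level $n-l_n$, then $g_v=\id$ and $\psi_{gv}=\psi_v$, so $\psi g\psi^{-1}$ has trivial restriction at $\psi(v)$. Therefore
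$$k_n(\psi g\psi^{-1})\leqslant2^{l_n}k_{n-l_n}(g)=O(n^\epsilon).$$

The sets $B_i=\psi(\{y:\sigma_n(y)=i\;\text{for all large}\;n\})$, $i=0,1$, are disjoint and $G$-invariant. Let $p$ give probability $t$ to the letter $1$. The probability that at least half of $l$ given letters are equal to $1$ is at most $(2\sqrt t)^l$. Choose $t<\frac14$ so small that $\sum_n(2\sqrt t)^{l_n}<\infty$, and then $M$ such that the sum over $n\geqslant M$ is less than $1$. Let $D$ be the set of $z\in X$ such that for every $n\geqslant M$ fewer than half of the letters in the $n$th window of $0^Mz$ are equal to $1$. Replacing letters by zeros cannot increase the number of ones, so $\mu_p(D)>0$.

Let $z\in D$ and let $\bar z$ be obtained from $z$ by changing every letter. For $n\geqslant M$ we have $\sigma_n(0^Mz)=0$ and $\sigma_n(1^M\bar z)=1$. Hence
$$\psi(0^M)z=\psi(0^Mz)\in B_0,\qquad\psi(1^M)z=\psi(1^M\bar z)\in B_1.$$
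So both $B_0$ and $B_1$ have positive measure, and $\mu_p$ is not ergodic.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ThSharp}, part 3)}] We may assume that $p\neq q$. Let $m=\gcd(m(p),m(q))$ and $e=d/m\geqslant2$. Identify the alphabet with $\mathbb Z_e\times\mathbb Z_m$, so that $X=Y\times Z$ with $Y=\mathbb Z_e^{\mathbb N}$ and $Z=\mathbb Z_m^{\mathbb N}$. Call $r\in\mathcal P$ \emph{adapted} if $r(i,j)=\bar r(i)/m$, where the distribution $\bar r$ on $\mathbb Z_e$ is not invariant under any nontrivial rotation. In this case $\mu_r=\eta_r\times\zeta$, where $\eta_r=\bar r^{\,\mathbb N}$ and $\zeta$ is uniform. A nonconstant monotone vector has $e$ distinct rotations. So we can choose the identification in such a way that $p$ is adapted, and then find an adapted rearrangement $q'\neq p$ of $q$. Let $I_n=\{2^n,\ldots,2^{n+1}-1\}$ for $n\geqslant1$.

\emph{Step 1. There is a finitary weakly branch group $G$ for which all $\kappa_r$ with adapted $r$ are unitarily equivalent.}

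Regard $Y$ as a group under coordinatewise addition. Let $\gamma_n\in Y$ be the characteristic function of $\{n\}\cup I_n$ and let $\Gamma$ be the subgroup generated by all $\gamma_n$. It acts freely on $Y$ by translations. Since the first nonzero coordinate of $\gamma_n$ is the $n$th one, $\Gamma$ is transitive on the words $y_1\ldots y_n$ for each $n$. We let $\Gamma$ act trivially on $Z$. Let $N$ be the group of all finitary automorphisms of $T$ of the form $h(y,z)=(y,h_yz)$. The group $G=\langle\Gamma,N\rangle$ is finitary and level transitive. It is weakly branch, since for $v\in V_n$ it contains the automorphism adding $1$ to $z_{n+1}$ on $X_v$ and trivial elsewhere.

Let $r$ be adapted. Choose a neighborhood of $\bar r$ which is disjoint from all its nontrivial rotations. Let $D_M$ be the set of $y\in Y$ such that for all $n>M$ the vector of frequencies of the letters $y_j$, $j\in I_n$, lies in this neighborhood. By Chebyshev's inequality and the Borel--Cantelli lemma $\eta_r(\bigcup_MD_M)=1$. If $\gamma=\sum_{n\leqslant l}c_n\gamma_n$ with $c_n\in\mathbb Z_e$, $c_l\neq0$ and $l>M$, then $\gamma$ is equal to $c_l$ on $I_l$, and so $(D_M+\gamma)\cap D_M=\varnothing$. Thus every $\Gamma$-orbit meets $D_M$ in a finite set. In each orbit meeting $\bigcup_MD_M$ select the lexicographically least point of its intersection with the first $D_M$ that it meets. This gives a Borel fundamental domain for $\Gamma$ in $(Y,\eta_r)$.

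Fix $n\geqslant0$. Cutting the domain into finitely many pieces and translating them, we get a fundamental domain $F_r$ contained in $\{y_1=\ldots=y_n=0\}$. For another adapted vector $r'$ choose $F_{r'}$ in the same way. The spaces $L^2(F_r,\eta_r)$ and $L^2(F_{r'},\eta_{r'})$ are separable and infinite-dimensional. Any unitary operator between them extends to a $\Gamma$-equivariant unitary operator
$$W_n:L^2(Y,\eta_r)\to L^2(Y,\eta_{r'})$$
taking $L^2(F_r+\gamma)$ onto $L^2(F_{r'}+\gamma)$ for every $\gamma\in\Gamma$. The sets $F_r+\gamma$ and $F_{r'}+\gamma$ lie in the same cylinder of length $n$. Hence $W_n$ commutes with multiplication by functions of $y_1,\ldots,y_n$.

Write $L^2(Z,\zeta)=\bigoplus_{n\geqslant0}E_n$, where $E_0\oplus\ldots\oplus E_n$ is the space of functions of $z_1,\ldots,z_n$. For $h\in N$ each $h_y$ is an automorphism of the $m$-regular tree. It preserves $\zeta$ and $E_n$, and its action on $E_n$ depends only on $y_1,\ldots,y_n$. Therefore the unitary operator $\bigoplus_nW_n\otimes\id_{E_n}$ intertwines $\kappa_r$ and $\kappa_{r'}$ on both $N$ and $\Gamma$, and hence on $G$.

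\emph{Step 2. Let $r\in\mathcal P$ and let $\tau$ be a transposition of the alphabet such that $p\notin\{r,\tau r\}$. Then there is an involution $\Phi\in\aut(T)$ normalizing the group of finitary automorphisms such that $\Phi_*\mu_p\sim\mu_p$ and $\Phi_*\mu_r\sim\mu_{\tau r}$.}

Choose a closed $\tau$-invariant neighborhood $O$ of $\{r,\tau r\}$ not containing $p$. For each $n\geqslant1$ let $\Phi$ apply $\tau$ to all letters $x_j$, $j\in I_{n+1}$, if the vector of frequencies of the letters $x_j$, $j\in I_n$, lies in $O$. All other letters are left unchanged. Since $O$ is $\tau$-invariant, $\Phi$ is an involutive automorphism of $T$. If two points agree on all blocks $I_n$ with $n\geqslant n_0$, their images agree on all blocks with $n>n_0$. So $\Phi g\Phi$ is finitary whenever $g$ is.

For $\mu_p$-almost every $x$ the point $\Phi x$ is cofinal with $x$. For almost every $x$ with respect to $\mu_r$ or $\mu_{\tau r}$ it is cofinal with $\tau(x_1)\tau(x_2)\ldots$. Bernoulli measures are quasi-invariant under changes of finitely many letters, so
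$$\Phi_*\mu_p\ll\mu_p,\qquad\Phi_*\mu_r\ll\mu_{\tau r},\qquad\Phi_*\mu_{\tau r}\ll\mu_r.$$
Since $\Phi^2=\id$, these relations are equivalences.

\emph{Step 3.} Call a rearrangement $r\neq p$ of $q$ good if $\kappa_p$ and $\kappa_r$ are unitarily equivalent for some finitary weakly branch group. By Step 1 the vector $q'$ is good. If $r$ is good and $\tau r\neq p$, then $\tau r$ is good: conjugate the group by the automorphism $\Phi$ from Step 2. Consider the graph whose vertices are all rearrangements of $q$, two of them being adjacent if they differ by a transposition. It is finite, connected and vertex transitive, so it has no cut vertex. Thus $q'$ and $q$ are joined by a path avoiding $p$, and $q$ is good.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} L. Bartholdi and R. Grigorchuk, \emph{On parabolic subgroups and Hecke algebras of some fractal groups}, Serdica Math. J. 28 (2002), 47--90.

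\bibitem{BGS} L. Bartholdi, R. Grigorchuk and Z. \v{S}uni\'c, \emph{Branch groups}, Handbook of Algebra, Vol. 3, North-Holland, 2003, 989--1112.

\bibitem{DD} A. I. Danilenko and A. Dudko, \emph{Irreducible Koopman representations for nonsingular actions on boundaries of rooted trees}, arXiv:2503.03894 (2025).

\bibitem{DJK} R. Dougherty, S. Jackson and A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. 341 (1994), 193--225.

\bibitem{D} A. Dudko, \emph{On irreducibility of Koopman representations corresponding to measure contracting actions}, Groups Geom. Dyn. 12 (2018), 1417--1427.

\bibitem{DG} A. Dudko and R. Grigorchuk, \emph{On irreducibility and disjointness of Koopman and quasi-regular representations of weakly branch groups}, Modern Theory of Dynamical Systems, Contemp. Math. 692, Amer. Math. Soc., 2017, 51--66; arXiv:1508.05452.

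\bibitem{DG2} A. Dudko and R. Grigorchuk, \emph{On spectra of Koopman, groupoid and quasi-regular representations}, J. Mod. Dyn. 11 (2017), 99--123.

\bibitem{Grig11} R. Grigorchuk, \emph{Some topics in the dynamics of group actions on rooted trees}, Proc. Steklov Inst. Math. 273 (2011), 64--175.

\bibitem{HKL} L. A. Harrington, A. S. Kechris and A. Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. 3 (1990), 903--928.

\bibitem{Kak} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. 49 (1948), 214--224.

\bibitem{NN} B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 34 (1959), 465--479.

\end{thebibliography}

\end{document}
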